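\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\la}{\lambda}
\newcommand{\Ht}{\widetilde H^1_0}
\newcommand{\T}{\mathcal{T}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\title{A direct proof of the Lipschitz regularity of eigenfunctions on optimal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bucur, Mazzoleni, Pratelli and Velichkov on shape supersolutions of
$$F\big(\la_{k_1}(\Om),\dots,\la_{k_p}(\Om)\big)+\Lambda|\Om|,$$
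with $F$ increasing and locally bi-Lipschitz in each variable: every eigenvalue involved has Lipschitz eigenfunctions, in a number determined by the indices $k_j$. The Lipschitz bound comes from comparing a function with its translates, and multiple eigenvalues are handled by linear algebra. The proof needs no monotonicity formula, no iteration over scales and no auxiliary shape optimization problem. It also applies to unbounded sets of finite measure and gives an explicit Lipschitz constant.
\end{abstract}

\section{Introduction}

This paper concerns the eigenfunctions of the Dirichlet Laplacian on the solutions of
\begin{equation}\label{problem}
\min\Big\{F\big(\la_{k_1}(\Om),\dots,\la_{k_p}(\Om)\big)\ :\ \Om\subset\R^d,\ |\Om|=1\Big\},
\end{equation}
where $F$ is increasing in each variable. The model case is the minimization of a single eigenvalue $\la_k$. Existence was established by Buttazzo and Dal Maso \cite{bdm} for sets confined to a box, and by Bucur \cite{bucur} and Mazzoleni and Pratelli \cite{mp} in the whole space. The sets obtained in this way are only quasi-open, so even the continuity of their eigenfunctions is not evident.

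The basic regularity result is due to Bucur, Mazzoleni, Pratelli and Velichkov \cite[Theorem 5.7]{bmpv}. It applies to \emph{shape supersolutions}, the sets for which no enlargement lowers $F(\la_{k_1},\dots,\la_{k_p})+\Lambda|\cdot|$. If $F$ is locally bi-Lipschitz in each variable, a bounded supersolution has orthonormal eigenfunctions $u_{k_1},\dots,u_{k_p}$ which are Lipschitz on $\R^d$. The full statement, which also counts the Lipschitz eigenfunctions of a multiple eigenvalue, is Theorem \ref{main} below.

There are two difficulties. The first is that eigenfunctions change sign, so the one-phase argument of Alt and Caffarelli \cite{ac} does not apply. In \cite{bmpv} this is overcome by the method of Brian\c con, Hayouni and Pierre \cite{bhp}, which rests on the monotonicity formulas of \cite{acf,cjk}. Recently De Philippis, Hirsch and Nahon \cite{dhn} gave a proof of Lipschitz regularity for Bernoulli problems which avoids these formulas and extends to systems and to higher order operators. They bound the gradient in $BMO$ and then iterate a dichotomy on the density of the zero set; related dichotomies appear in \cite{als,fs,ds}.

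The second difficulty is multiplicity. If $\la_{k-1}=\la_k$, a perturbation of the domain gives information on some combination of eigenfunctions, and the combination changes with the perturbation. The regularity theorems of \cite{bhp,dhn} require one function to satisfy an estimate on all small balls, so they do not apply directly. In \cite{bmpv} a spectral gap is opened by solving a hierarchy of auxiliary shape optimization problems. One then needs a Lipschitz bound independent of the gap, and passes to the limit by $\gamma$-convergence. Kriventsov and Lin \cite{kl} also proceed through approximating optimization problems.

We deal with both difficulties by working with \emph{one volume at a time}. Fix a small $m>0$ and consider all the test functions which are nonzero on a set of measure at most $m$ outside $\Om$.
\begin{itemize}
\item A function which is almost minimal against these test functions is Lipschitz up to an error of order $\sqrt m$ in $L^2$ (Theorem \ref{lip}). To see this, we maximize its increments over sets of measure at most $m$, and differentiate once at a maximum point.
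\item On the span of the first $n$ eigenfunctions, $n$ of these test functions control all the others. A single enlargement of $\Om$ contains their supports, and the Cauchy--Schwarz inequality on this enlargement gives a subspace of almost minimal functions of the right dimension (Proposition \ref{subspace}).
\end{itemize}
The subspace depends on $m$, but it lies in a fixed finite dimensional space, so we can let $m\to0$. No case distinction on spectral gaps is needed.

Several ingredients are borrowed. Comparison with translates is a classical source of gradient bounds (see \cite[Chapter 1]{giusti}), and our maximization is an integral form of the doubling of variables \cite{il}. As in \cite{als,fs,dhn}, we exploit the fact that the derivatives of a function vanish almost everywhere on its zero set. The choice of the $n$ test functions is Auerbach's argument of the maximal determinant. We have not found Theorem \ref{lip} or Proposition \ref{subspace} in the literature.

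\medskip

Section \ref{prel} collects notation and two standard lemmas. Section \ref{quasi} contains the Lipschitz estimate, and Section \ref{outer} constructs the functions to which it applies. The main theorem is proved in Section \ref{super}, and Section \ref{optimal} returns to problem \eqref{problem}.

\section{Preliminary results}\label{prel}

All sets are Lebesgue measurable and all functions are real valued. We write $a_+=\max\{a,0\}$, $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, and $C_d$ for dimensional constants. Integrals with no domain indicated are over $\R^d$. The words \emph{normalized} and \emph{orthonormal} refer to $L^2$. We recall that the gradient of a function in $H^1(\R^d)$ vanishes almost everywhere on each of its level sets.

\subsection{Sobolev spaces and eigenfunctions on measurable sets}

As in \cite{bmpv}, the eigenvalues of a set $\Om$ of finite measure are those of the Dirichlet integral on
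$$\Ht(\Om)=\big\{u\in H^1(\R^d)\ :\ u=0\text{ a.e.\ on }\R^d\setminus\Om\big\}.$$
We only consider sets for which this space is not $\{0\}$. It is then infinite dimensional and compactly embedded in $L^2$. Hence there are eigenvalues $0<\la_1(\Om)\le\la_2(\Om)\le\dots\to\infty$, with orthonormal eigenfunctions whose span is dense in $\Ht(\Om)$. By the min-max principle, the eigenvalues do not increase when the set is enlarged.

Given $\la>0$, which will later be the eigenvalue under study, we set
$$\langle u,\varphi\rangle=\int\big(\nabla u\cdot\nabla\varphi+\la u\varphi\big)\,dx,\qquad q(u,\varphi)=\int\big(\nabla u\cdot\nabla\varphi-\la u\varphi\big)\,dx,$$
and we use the norm $\|\varphi\|=\langle\varphi,\varphi\rangle^{1/2}$ on $H^1(\R^d)$. A nonzero $u\in\Ht(\Om)$ is an eigenfunction with eigenvalue $\la$ exactly when $q(u,\cdot)$ vanishes on $\Ht(\Om)$. Let
$$G(x)=\int_0^\infty e^{-\la t}(4\pi t)^{-d/2}e^{-|x|^2/4t}\,dt$$
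be the fundamental solution of $\la-\Delta$. It is positive, its Fourier transform is $(\la+|\xi|^2)^{-1}$, and differentiation under the integral gives $\|\nabla G\|_1\le C_d\la^{-1/2}$. For $f\in L^2(\R^d)$ we have $G*f\in H^1(\R^d)$ and
\begin{equation}\label{resolvent}
\langle G*f,\varphi\rangle=\int f\varphi\,dx\qquad\text{for all }\varphi\in H^1(\R^d).
\end{equation}
The following bound is well known (see \cite[Example 2.1.8]{davies}).

\begin{lemma}\label{bounded}
If $u\in\Ht(\Om)$ is a normalized eigenfunction with eigenvalue $\mu\le\la$, then $\|u\|_\infty\le C_d\la^{d/4}$.
\end{lemma}
\begin{proof}
Let $g=2\la G*|u|\ge0$. Then $\varphi=(u-g)_+$ belongs to $\Ht(\Om)$, and
$$\|\varphi\|^2=\langle u-g,\varphi\rangle=\int\big((\la+\mu)u-2\la|u|\big)\varphi\,dx\le0.$$
The same applies to $-u$, so $|u|\le2\la G*|u|$. Using this $d$ times, we get $|u|\le\Gamma*|u|$, where $\Gamma$ has Fourier transform $2^d(1+|\xi|^2/\la)^{-d}$. Hence $\|u\|_\infty\le\|\Gamma\|_2=C_d\la^{d/4}$.
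\end{proof}

\subsection{Auerbach's lemma}

We need the following form of Auerbach's lemma (compare the barycentric spanners of \cite{ak}).

\begin{lemma}\label{auerbach}
Every bounded set $P\subset\R^n$ contains points $\xi_1,\dots,\xi_r$, with $0\le r\le n$, such that each $\xi\in P$ can be written as $\sum_i c_i\xi_i$ with $|c_i|\le2$.
\end{lemma}
\begin{proof}
Identify the span of $P$ with $\R^r$; the case $r=0$ is trivial. The supremum $D$ of $|\det(\xi_1,\dots,\xi_r)|$ over $P^r$ is positive and finite. Choose points for which this quantity is at least $D/2$, and apply Cramer's rule.
\end{proof}

\section{A Lipschitz estimate for quasi-minimizers}\label{quasi}

In this section $\la>0$ and $\Om\subset\R^d$ are fixed. For $m>0$ we consider the cone of test functions
$$\T_m=\Big\{\varphi\in H^1(\R^d)\ :\ \big|\{\varphi\ne0\}\setminus\Om\big|\le m\Big\}.$$

\begin{deff}
A function $u\in\Ht(\Om)$ is a \emph{quasi-minimizer at volume $m$}, with constant $L>0$, if
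\begin{equation}\label{qmin}
|q(u,\varphi)|\le L\sqrt m\,\|\varphi\|\qquad\text{for all }\varphi\in\T_m.
\end{equation}
\end{deff}

The name reflects the fact that \eqref{qmin} is equivalent to $J(u)\le J(u+\varphi)+L^2m/2$ for all $\varphi\in\T_m$, where $J(v)=\frac12\|v\|^2-2\la\int uv\,dx$. Unlike the quasi-minimality used in \cite{bhp,bmpv}, it involves a single scale and does not restrict the support of $\varphi$ inside $\Om$.

\begin{teo}\label{lip}
Let $u$ be a bounded quasi-minimizer at volume $m$ with constant $L$, and let $M=3L+C_d\sqrt\la\,\|u\|_\infty$. Then
\begin{equation}\label{almostlip}
\big\|\big(u(\cdot+z)-u-M|z|\big)_+\big\|_2\le2L\sqrt{m/\la}\qquad\text{for all }z\in\R^d.
\end{equation}
\end{teo}

\begin{proof}
The function $g=2\la G*u$ is Lipschitz with constant
$$K=2\la\|\nabla G\|_1\|u\|_\infty\le C_d\sqrt\la\,\|u\|_\infty.$$
Set $v=u-g$ and $Z=\R^d\setminus\Om$. By \eqref{resolvent}, and since $\nabla u=0$ a.e.\ on $Z$,
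\begin{equation}\label{v}
\langle v,\varphi\rangle=q(u,\varphi)\quad\text{for all }\varphi\in H^1(\R^d),\qquad\quad|\nabla v|\le K\quad\text{a.e.\ on }Z.
\end{equation}
Fix a unit vector $e$. For $t\ge0$ consider the forward and backward increments
$$w_t^+=v(\cdot+te)-v,\qquad w_t^-=v-v(\cdot-te)=w_t^+(\cdot-te).$$
To treat them together, let $X$ be the disjoint union of two copies of $Z$, each with the Lebesgue measure. Let $W_t\in L^2(X)$ be equal to $w_t^+$ on the first copy and to $w_t^-$ on the second.

\medskip
\emph{Step 1. If $s\ge0$ and $|\{W_t>s\}|\le m$, then the functions $\varphi^\pm=(w_t^\pm-s)_+$ satisfy}
\begin{equation}\label{energy}
\|\varphi^+\|=\|\varphi^-\|\le2L\sqrt m.
\end{equation}
Indeed, both functions belong to $\T_m$, and $\varphi^-=\varphi^+(\cdot-te)$. By \eqref{v} and \eqref{qmin},
$$\|\varphi^+\|^2\le\langle w_t^+,\varphi^+\rangle=\langle v,\varphi^-\rangle-\langle v,\varphi^+\rangle\le2L\sqrt m\,\|\varphi^+\|.$$

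\medskip
\emph{Step 2. The largest increments.} Define
$$h(t)=\sup\Big\{\int_SW_t\ :\ S\subset X,\ |S|\le m\Big\},\qquad s_t=\min\big\{s\ge0\ :\ |\{W_t>s\}|\le m\big\}.$$
The supremum is given by the bathtub principle, whose proof we recall. If $s_t=0$, let $S_t=\{W_t>0\}$. If $s_t>0$, then $|\{W_t\ge s_t\}|\ge m$, and we choose $S_t$ of measure $m$ with $\{W_t>s_t\}\subset S_t\subset\{W_t\ge s_t\}$. In both cases, every $S\subset X$ with $|S|\le m$ satisfies
$$\int_SW_t\le ms_t+\int_X(W_t-s_t)_+=\int_{S_t}W_t.$$
Therefore
\begin{equation}\label{bathtub}
h(t)=\int_{S_t}W_t\ge ms_t.
\end{equation}

\medskip
\emph{Step 3. With $N=K+3L$, we have $h(t)\le Nmt$ for all $t\ge0$.}
Since $v\in H^1(\R^d)$, the maps $t\mapsto w_t^\pm$ are bounded and of class $C^1$ with values in $L^2(\R^d)$, and
\begin{equation}\label{derivative}
\partial_tw_t^\pm=\partial_ev(\cdot\pm te)=\partial_ev\pm\partial_ew_t^\pm.
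\end{equation}
As $h(0)=0$ and $|h(t)-h(t')|\le\sqrt m\,\|W_t-W_{t'}\|_{L^2(X)}$, the function $h$ is bounded and continuous. If the claim fails, $h(t)-Nmt$ thus attains a positive maximum at some $t>0$. The $C^1$ function
$$\tau\mapsto\int_{S_t}W_\tau-Nm\tau$$
lies below $h(\tau)-Nm\tau$ and touches it at $\tau=t$. So it also has a maximum at $t$, and its derivative vanishes there. By \eqref{derivative} and \eqref{v},
$$Nm=\int_{S_t}\partial_tW_t\le Km+\int_{S_t}|\nabla W_t|,$$
where $\nabla W_t$ stands for $\nabla w_t^\pm$ on the two copies of $Z$. Let $\varphi^\pm=(w_t^\pm-s_t)_+$. We have $W_t\ge s_t$ on $S_t$, and $\nabla w_t^\pm=\nabla\varphi^\pm$ a.e.\ on $\{w_t^\pm\ge s_t\}$. The Cauchy--Schwarz inequality and \eqref{energy} then give
$$3Lm\le\int_{S_t}|\nabla W_t|\le\sqrt m\,\big(\|\varphi^+\|^2+\|\varphi^-\|^2\big)^{1/2}\le2\sqrt2\,Lm,$$
a contradiction.

\medskip
By Step 3 and \eqref{bathtub}, $s_t\le Nt$ for every $t\ge0$. So Step 1 applies with $s=Nt$, and gives $\sqrt\la\,\|(w_t^+-Nt)_+\|_2\le2L\sqrt m$. Since $u(\cdot+te)-u\le w_t^++Kt$ and $N+K=3L+2K$, this proves \eqref{almostlip} for $z=te$.
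\end{proof}

\section{Outer perturbations and Dirichlet eigenvalues}\label{outer}

In this section $\Om$ has finite measure and the indices $k\le n$ are such that
$$\la:=\la_k(\Om)=\dots=\la_n(\Om).$$
Nothing is assumed about $\la_{k-1}(\Om)$ or $\la_{n+1}(\Om)$. We fix orthonormal eigenfunctions $y_1,\dots,y_n$ for $\la_1(\Om),\dots,\la_n(\Om)$ and call $Y$ their span. For every $u\in Y$,
\begin{equation}\label{Y}
q(u,u)\le0\qquad\text{and}\qquad\|u\|_\infty\le C_d\sqrt n\,\la^{d/4}\|u\|_2,
\end{equation}
the second inequality being a consequence of Lemma \ref{bounded}. We begin with a single enlargement of $\Om$.

\begin{lemma}\label{oneset}
Let $\tOm\supset\Om$ have finite measure, and let $\delta=\la-\la_k(\tOm)\ge0$. There is a subspace $V\subset Y$ of dimension at least $n-k+1$ such that
$$|q(u,\varphi)|\le\sqrt{2\delta}\,\|u\|_2\|\varphi\|\qquad\text{for all }u\in V,\ \varphi\in\Ht(\tOm).$$
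\end{lemma}
\begin{proof}
Let $(\psi_i)$ be a complete orthonormal system of eigenfunctions of $\tOm$, with eigenvalues $\mu_i=\la_i(\tOm)$. Let $V$ consist of the elements of $Y$ which are orthogonal to $\psi_1,\dots,\psi_{k-1}$. Write $u=\sum_{i\ge k}a_i\psi_i\in V$ and $\varphi=\sum_{i\ge1}b_i\psi_i$. For $i\ge k$ we have $\mu_i-\la\ge-\delta$, hence $|\mu_i-\la|\le\mu_i-\la+2\delta$. By \eqref{Y},
$$\sum_{i\ge k}|\mu_i-\la|\,a_i^2\le q(u,u)+2\delta\|u\|_2^2\le2\delta\|u\|_2^2.$$
Moreover $\sum_i|\mu_i-\la|\,b_i^2\le\sum_i(\mu_i+\la)b_i^2=\|\varphi\|^2$. It remains to apply the Cauchy--Schwarz inequality to $q(u,\varphi)=\sum_{i\ge k}(\mu_i-\la)a_ib_i$.
\end{proof}

The subspace $V$ depends on $\tOm$. However, one well chosen enlargement accounts for the whole of $\T_m$.

\begin{prop}\label{subspace}
Let $m,\Lambda>0$, and suppose that $\la-\la_k(\tOm)\le\Lambda nm$ whenever $\tOm\supset\Om$ and $|\tOm\setminus\Om|\le nm$. Then $Y$ contains $n-k+1$ orthonormal quasi-minimizers at volume $m$, with constant $L=(2n)^{3/2}\sqrt\Lambda$.
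\end{prop}
\begin{proof}
Apply Lemma \ref{auerbach} to the bounded set
$$P=\Big\{\big(q(y_1,\varphi),\dots,q(y_n,\varphi)\big)\ :\ \varphi\in\T_m,\ \|\varphi\|\le1\Big\}.$$
We obtain $\varphi_1,\dots,\varphi_r\in\T_m$, with $r\le n$ and $\|\varphi_i\|\le1$, such that for every $\varphi\in\T_m$ with $\|\varphi\|\le1$ the functional $q(\cdot,\varphi)$ coincides on $Y$ with a combination $\sum_ic_i\,q(\cdot,\varphi_i)$, where $|c_i|\le2$. By homogeneity,
\begin{equation}\label{control}
|q(u,\varphi)|\le2\|\varphi\|\sum_{i=1}^r|q(u,\varphi_i)|\qquad\text{for all }u\in Y,\ \varphi\in\T_m.
\end{equation}
The set $\tOm=\Om\cup\bigcup_i\{\varphi_i\ne0\}$ satisfies $|\tOm\setminus\Om|\le nm$, and each $\varphi_i$ belongs to $\Ht(\tOm)$. Let $V$ be the subspace given by Lemma \ref{oneset} for this set. If $u\in V$ is normalized, then $|q(u,\varphi_i)|\le\sqrt{2\Lambda nm}$ for every $i$, and \eqref{control} gives \eqref{qmin} with $L=2n\sqrt{2\Lambda n}$.
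\end{proof}

\section{Shape supersolutions of spectral functionals}\label{super}

\begin{deff}
A set $\Om^*$ of finite measure is a \emph{shape supersolution} for a functional $\mathcal F$ if $\mathcal F(\Om^*)\le\mathcal F(\Om)$ for every $\Om\supset\Om^*$ of finite measure. It is a \emph{local shape supersolution} if, for some $m_0>0$, this inequality holds whenever $\Om\supset\Om^*$ and $|\Om\setminus\Om^*|\le m_0$.
\end{deff}

We first treat one eigenvalue.

\begin{teo}\label{single}
Let $\Om^*$ be a local shape supersolution for $\la_k+\Lambda|\cdot|$, with $\Lambda>0$, and let $n\ge k$ be such that $\la_n(\Om^*)=\la_k(\Om^*)=:\la$. Then $\Om^*$ has $n-k+1$ orthonormal eigenfunctions with eigenvalue $\la$ which are Lipschitz on $\R^d$, with constant at most
$$M=3(2n)^{3/2}\sqrt\Lambda+C_d\sqrt n\,\la^{(d+2)/4}.$$
\end{teo}
\begin{proof}
We use the notation of Sections \ref{quasi} and \ref{outer} with $\Om=\Om^*$. Let $m_j\to0$ with $0<m_j\le m_0/n$. For each $j$, Proposition \ref{subspace} provides $n-k+1$ orthonormal quasi-minimizers at volume $m_j$ in $Y$, with a constant $L$ independent of $j$. Since $Y$ is finite dimensional, a subsequence of these families converges in $H^1(\R^d)$ to an orthonormal family in $Y$. Let $u$ be one of its members, and let $u^j\to u$ be the corresponding sequence.

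The space $\Ht(\Om^*)$ is contained in every $\T_{m_j}$. Passing to the limit in \eqref{qmin}, we find that $q(u,\cdot)$ vanishes on $\Ht(\Om^*)$, so $u$ is an eigenfunction with eigenvalue $\la$. By Theorem \ref{lip} and \eqref{Y}, for every $z\in\R^d$,
$$\big\|\big(u(\cdot+z)-u-M|z|\big)_+\big\|_2=\lim_{j\to\infty}\big\|\big(u^j(\cdot+z)-u^j-M|z|\big)_+\big\|_2=0.$$
Thus the mollifications of $u$ are $M$-Lipschitz, and $u$ has an $M$-Lipschitz representative.
\end{proof}

For $x,y\in\R^p$, we write $y\le x$ if $y_j\le x_j$ for all $j$. Following \cite{bmpv}, an increasing function $F:\R^p\to\R$ is called \emph{locally bi-Lipschitz in each variable} if it is locally Lipschitz and, for every $x\in\R^p$, there is $c>0$ such that
\begin{equation}\label{bilip}
F(x)-F(y)\ge c\sum_{j=1}^p(x_j-y_j)\qquad\text{for all }y\le x\text{ in a neighbourhood of }x.
\end{equation}
We can now prove \cite[Theorem 5.7]{bmpv}, which is the case of a bounded shape supersolution in the following statement. We set $\la_0=0$.

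\begin{teo}\label{main}
Let $F:\R^p\to\R$ be increasing and locally bi-Lipschitz in each variable, let $0<k_1<\dots<k_p$ be integers, and let $\Lambda>0$. Suppose that $\Om^*$ is a local shape supersolution for
$$\Om\mapsto F\big(\la_{k_1}(\Om),\dots,\la_{k_p}(\Om)\big)+\Lambda|\Om|.$$
Then $\Om^*$ has orthonormal eigenfunctions $u_{k_1},\dots,u_{k_p}$, with eigenvalues $\la_{k_1}(\Om^*),\dots,\la_{k_p}(\Om^*)$, which are Lipschitz on $\R^d$. In addition:
\begin{enumerate}[(i)]
\item if $\la_{k_j}(\Om^*)>\la_{k_j-1}(\Om^*)$, every eigenfunction with eigenvalue $\la_{k_j}(\Om^*)$ is Lipschitz;
\item if $j\ge2$ and $\la_{k_j}(\Om^*)=\la_{k_{j-1}}(\Om^*)$, this eigenvalue has at least $k_j-k_{j-1}+1$ orthonormal Lipschitz eigenfunctions.
\end{enumerate}
\end{teo}
\begin{proof}
Let $x=(\la_{k_i}(\Om^*))_{i=1}^p$ and fix $j$. By \eqref{bilip} there are $c,\eta>0$ such that $F(x)-F(x-\tau\mathbf e_j)\ge c\tau$ for $0\le\tau\le\eta$, where $\mathbf e_j$ is the $j$-th coordinate vector. Let $\Om\supset\Om^*$ with $|\Om\setminus\Om^*|\le\min\{m_0,c\eta/(2\Lambda)\}$, and set
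$$y=(\la_{k_i}(\Om))_{i=1}^p,\qquad\tau=\min\{\eta,x_j-y_j\}.$$
Since $y\le x-\tau\mathbf e_j$ and $F$ is increasing,
$$c\tau\le F(x)-F(y)\le\Lambda|\Om\setminus\Om^*|.$$
In particular $\tau<\eta$, so $\tau=x_j-y_j$. Hence $\Om^*$ is a local shape supersolution for $\la_{k_j}+(\Lambda/c)|\cdot|$, and Theorem \ref{single} applies with $k=k_j$, for every $j$.

For each distinct value among $x_1,\dots,x_p$, let $k$ and $n$ be the smallest and the largest of the indices $k_j$ at which it is taken. Theorem \ref{single} gives $n-k+1$ orthonormal Lipschitz eigenfunctions with this eigenvalue, which is enough to assign one to each $k_j\in[k,n]$. Different eigenspaces are orthogonal, so this produces $u_{k_1},\dots,u_{k_p}$.

For (i), take $k=k_j$ and let $n$ be the largest integer with $\la_n(\Om^*)=\la_k(\Om^*)$. Then $n-k+1$ is the dimension of the eigenspace. For (ii), take $k=k_{j-1}$ and $n=k_j$.
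\end{proof}

\section{Optimal sets under a volume constraint}\label{optimal}

The applications to \eqref{problem} follow by the scaling argument of \cite[Section 6]{bmpv}. We include it because, with Theorem \ref{main}, they do not require knowing beforehand that optimal sets are bounded.

\begin{cor}
Let $F$ and $k_1,\dots,k_p$ be as in Theorem \ref{main}, and let $\Om^*$ solve \eqref{problem}. Then the conclusions of Theorem \ref{main} hold for $\Om^*$. If $k_j=j$ for every $j$, then $\Om^*$ coincides with an open set up to a set of measure zero.
\end{cor}
\begin{proof}
Let $\Om\supset\Om^*$ with $|\Om|=1+m\le2$, and let $x,y$ be as in the previous proof. Rescaling $\Om$ to unit measure and using the optimality of $\Om^*$, we get
$$F(x)\le F\big((1+m)^{2/d}y\big)\le F(y)+\Lambda m.$$
Here $\Lambda>0$ is independent of $\Om$, because $0\le y\le x$ and $F$ is locally Lipschitz. So $\Om^*$ is a local shape supersolution, and Theorem \ref{main} applies.

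If $k_j=j$ for every $j$, the open set $\omega=\bigcup_{j=1}^p\{u_j\ne0\}$ is contained in $\Om^*$ up to a null set. It has the same first $p$ eigenvalues as $\Om^*$, since $u_1,\dots,u_p\in\Ht(\omega)$. If $|\omega|<1$, dilating $\omega$ to unit measure would strictly decrease all of them, and hence $F$. Therefore $|\Om^*\setminus\omega|=0$.
\end{proof}

\end{document}
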